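\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{R}^{d\times d}_{\mathrm{sym}}}
\newcommand{\SD}{\mathrm{SD}(d)}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fbar}{\overline{\mathcal{F}}}
\newcommand{\Leb}{\mathcal{L}^d}
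\newcommand{\Orb}{\mathcal{O}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Relaxation under isotropic convex growth]{Relaxation in BD of non-convex functionals with isotropic convex growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the weak* relaxation in $\BD(\Omega)$ of $\int_\Omega f(\E u)\dif x$ for continuous integrands $f$ that are comparable to an isotropic, coercive and doubling convex function, apart from the singular term in one borderline case. There is no restriction on the dimension or on the gap between the lower and upper growth rates. The result covers non-convex Hencky energies with pressure-dependent yield criteria, such as those of Mohr--Coulomb and Drucker--Prager, and contains both relaxation theorems of Kosiba and Rindler. An example shows that the formula fails in every dimension $d\geq3$ if the growth is not isotropic.
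\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded open set, thought of as a perfectly plastic body with displacement $u$ and strain $\E u=\frac12(\nabla u+\nabla u^T)$. In Hencky's theory the material is described by a closed convex set $\mathcal Y\subset\Sym$ of admissible stresses, with $0$ in its interior. With normalized elastic moduli, the energy density is
\begin{equation}\label{eq:GY}
G_{\mathcal Y}(A):=\sup_{\sigma\in\mathcal Y}\Bigl(\sigma:A-\frac12|\sigma|^2\Bigr),
\end{equation}
see~\cite{Temam}. For metals $\mathcal Y$ is a cylinder around the hydrostatic axis, and $G_{\mathcal Y}$ grows like
\begin{equation}\label{eq:hencky}
(\tr A)^2+|\dev A|.
\end{equation}
For soils, rock and concrete the yield stress depends on the pressure~\cite{BM}. A standard choice is the Drucker--Prager cone $\{|\dev\sigma|+\beta\tr\sigma\leq1\}$, $\beta>0$, which leads to the growth
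\begin{equation}\label{eq:DP}
|A|+\dist(A,K_\beta)^2,\qquad K_\beta:=\{\tr A\geq d\beta|\dev A|\}.
\end{equation}
Non-convex energies occur in both settings~\cite{JS,BDHJ}.

We study the functional
\[
\F[u,\Omega]:=\int_\Omega f(\E u)\dif x,\qquad u\in\LD(\Omega),
\]
and its relaxation in the space of functions of bounded deformation,
\[
\F_*[u,\Omega]:=\inf\Bigl\{\liminf_{h\to\infty}\F[u_h,\Omega]:\ (u_h)\subset\LD(\Omega),\ u_h\overset{*}{\rightharpoonup}u\text{ in }\BD(\Omega)\Bigr\}.
\]
The natural candidate for $\F_*$ is
\[
\Fbar[u,\Omega]:=\int_\Omega SQf(\E u)\dif x+\int_\Omega(SQf)^\infty\Bigl(\frac{\mathrm dE^su}{\mathrm d|E^su|}\Bigr)\dif|E^su|\in[0,\infty].
\]
Here $SQf$ is the symmetric-quasiconvex envelope, and $g^\infty(P):=\lim_{t\to\infty}g(tP)/t$. For $g=SQf$ this limit exists in $[0,\infty]$ at all matrices that occur in the formula, see Section~\ref{sec:prelim}.

For linear growth, the identity $\F_*=\Fbar$ is Theorem~1.3 of Kosiba and Rindler~\cite{KR}, which builds on~\cite{BFT,Rindler,ADR}; see also~\cite{CFV}. For the growth~\eqref{eq:hencky}, Jesenko and Schmidt~\cite{JS} proved it when $E^su=0$, and for all $u$ under additional asymptotic assumptions on $f$. The main result of~\cite{KR}, Theorem~1.1 there, establishes it for symmetric-quasiconvex $f$ with growth~\eqref{eq:hencky} that satisfy
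\begin{equation}\label{eq:subcritical}
f(A)\geq f^\#_{\dev}(\dev A)-C\bigl(|\tr A|^\gamma+|\dev A|^\delta+1\bigr)\qquad\text{for some }\gamma<2,\ \delta<1,
\end{equation}
where $f^\#_{\dev}$ is the upper recession function on trace-free matrices. Both papers correct the cut-off error by Bogovskii's operator, using that $f$ grows linearly on the whole hyperplane of trace-free matrices. This is no longer true for~\eqref{eq:DP}.

Our main result requires no particular form of the growth.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$, $d\geq2$, be bounded and open, and let $f\colon\Sym\to[0,\infty)$ be continuous. Suppose that for a convex function $G\colon\Sym\to[0,\infty)$ and constants $c_0,C_0>0$ the following conditions hold:
\begin{enumerate}
\item $c_0G-C_0\leq f\leq C_0(1+G)$;
\item $G(A)\to\infty$ as $|A|\to\infty$, and $G(2A)\leq C_0(1+G(A))$ for all $A$;
\item $G$ is isotropic, that is, $G(RAR^T)=G(A)$ for all $A$ and all $R\in\mathrm O(d)$;
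\item if the cone $K:=\{G^\infty<\infty\}$ contains a matrix of rank one, then it also contains $a\odot b$ for some linearly independent $a,b\in\R^d$.
\end{enumerate}
Then $\F_*[u,\Omega]=\Fbar[u,\Omega]$ for all $u\in\BD(\Omega)$.

Under (1)--(3) alone, $\F_*\leq\Fbar$ on $\BD(\Omega)$, with equality on $\LD(\Omega)$.
\end{theorem}

Only the growth has to be isotropic, not $f$ itself. For $G(A)=|A|$ we recover the $\BD$ theorem of~\cite{KR}. For $G$ as in~\eqref{eq:hencky}, converging sequences of bounded energy converge weakly* in the Temam--Strang space, and we recover the main theorem of~\cite{KR}, without~\eqref{eq:subcritical} and without quasiconvexity of $f$.

\begin{remark}
For every isotropic $\mathcal Y$ the function~\eqref{eq:GY} satisfies (2) and (3), and $G_{\mathcal Y}^\infty$ is the support function of $\mathcal Y$. Condition (4) holds for the Mohr--Coulomb criterion
\[
(1+\sin\phi)\,\sigma_{\max}-(1-\sin\phi)\,\sigma_{\min}\leq1
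\]
for every friction angle $\phi\in[0,\pi/2)$, since $\diag(1+\sin\phi,\sin\phi-1,0,\dots,0)\in K$. It holds for the Drucker--Prager criterion unless $\beta=(d(d-1))^{-1/2}$. The exponent $2$ in~\eqref{eq:hencky} and~\eqref{eq:DP} may be replaced by any $q\in(1,\infty)$.

Condition (4) excludes the borderline materials that can open cracks but cannot slip along them, such as no-tension materials. For these we do not know whether the lower bound for the singular term holds.
\end{remark}

The main difficulty is the error $\nabla\varphi\odot(u-v)$ made when two fields are joined by a cut-off function $\varphi$. The embedding of $\BD$ controls it only in $\LL^{d/(d-1)}$, while $G$ may grow like any power. In the literature on convex growth, which deals with full gradients and allows non-isotropic and unbounded integrands, this error is handled by Sobolev embeddings. This requires coercivity of order $p>d$ as in~\cite{AM,DG}, or $p>d-1$, or an upper growth exponent $q$ with $\frac1p-\frac1q\leq\frac1{d-1}$, see~\cite{RS,KRS}. We use isotropy instead. Proposition~\ref{prop:glue} shows that, up to a symmetrized gradient and a bounded field, the error is a small positive combination of rotated and reflected values of $\E u$ and $\E v$. Jensen's inequality then controls it for all isotropic convex $G$ at once. The estimate is invariant under multiplication of $u$ and $v$ by a common factor, so it also applies to blow-ups at singular points.

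Our second result shows that the theorem does not extend to arbitrary convex growth.

\begin{theorem}\label{thm:counter}
Let $d\geq3$ and $q>2$. There are a convex function $G$ with $|A|\leq G(A)\leq C(1+|A|^q)$, satisfying (2) and (4), and a symmetric-quasiconvex function $f$ with $G\leq f\leq2G$, such that for every non-empty bounded open set $\Omega\subset\R^d$ there is $u\in\BD(\Omega)$ with
\[
\F_*[u,\Omega]<\Fbar[u,\Omega]<\infty.
\]
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We write $a\odot b:=\frac12(a\otimes b+b\otimes a)$, $\Pi A:=d^{-1}(\tr A)\id$ and $\dev A:=A-\Pi A$. The space of trace-free symmetric matrices is $\SD$, and matrices carry the Frobenius norm. The cone
\[
\Lambda:=\{a\odot b:\ a,b\in\R^d\}
\]
consists of the symmetric matrices with at most one positive and at most one negative eigenvalue, counted with multiplicity. It spans $\Sym$. We put $Q:=(-\frac12,\frac12)^d$ and denote standard mollifiers by $\eta_\eps$.

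\subsection{Function spaces}
The space $\BD(\Omega)$ consists of all $u\in\LL^1(\Omega;\R^d)$ whose symmetrized derivative $Eu=\E u\,\Leb+E^su$ is a finite measure. Its norm is $\|u\|_{\LL^1}+|Eu|(\Omega)$, and $\LD(\Omega)$ is the subspace where $E^su=0$. Weak* convergence means $\LL^1$-convergence with bounded norms. The embedding $\BD(Q)\subset\LL^1(Q;\R^d)$ is compact, and for $u\in\BD(Q)$ there is an infinitesimal rigid motion $\ell$ with $\|u-\ell\|_{\LL^1(Q)}\leq C|Eu|(Q)$, see~\cite{Temam}. We also need the following result.

\begin{theorem}[De Philippis--Rindler~\cite{DR}]\label{thm:DR}
If $u\in\BD(\Omega)$, then $\frac{\mathrm dE^su}{\mathrm d|E^su|}\in\Lambda$ holds $|E^su|$-almost everywhere.
\end{theorem}

\subsection{Isotropic convex functions}
Let $f$ and $G$ satisfy (1)--(3). Replacing $G$ by $(G-G(0))^++|\cdot|$ and adding a constant to $f$ changes neither $K$ nor the assertion of Theorem~\ref{thm:main}. The new $G$ satisfies $G(2A)\leq CG(A)$, by (2) for $|A|\geq1$ and by convexity for $|A|\leq1$. Until the end of Section~\ref{sec:proof} we therefore assume that
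\begin{equation}\label{eq:normal}
\begin{gathered}
G(0)=0,\qquad |A|\leq G(A),\qquad G(A+B)\leq C\bigl(G(A)+G(B)\bigr),\\
C^{-1}G\leq f\leq C(1+G).
\end{gathered}
\end{equation}
The function $G^\infty$ is sublinear and lower semicontinuous, and $G(A+B)\leq G(A)+G^\infty(B)$.

Let $\Orb(A)$ be the convex hull of $\{RAR^T:R\in\mathrm O(d)\}$. Then $G\leq G(A)$ on $\Orb(A)$.

\begin{lemma}\label{lem:orbit}
Let $A\in\Sym$.
\begin{enumerate}
\item[(i)] If $D\in\SD$ and $|D|\leq d^{-2}|\dev A|$, then $\Pi A+D\in\Orb(A)$.
\item[(ii)] If $\Theta$ is skew-symmetric, $\lambda>0$ and $[\Theta,A]:=\Theta A-A\Theta$, then
\[
\lambda A+[\Theta,A]\in\lambda\Orb(A)+D\quad\text{for some }D\in\SD\text{ with }|D|\leq2\lambda^{-1}|\Theta|^2|\dev A|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\Orb(A)=\Pi A+\Orb(\dev A)$. Let $(a_i)$ and $(b_i)$ be the eigenvalues of $\dev A$ and of some $B\in\SD$, in decreasing order. The support function of the compact convex set $\Orb(\dev A)\subset\SD$ at $B$ is at least
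\[
\sum_ia_ib_i=\frac1d\sum_{i<j}(a_i-a_j)(b_i-b_j)\geq\frac1d(a_1-a_d)(b_1-b_d)\geq d^{-2}|\dev A||B|.
\]

(ii) The curve $t\mapsto e^{t\Theta}Ae^{-t\Theta}$ lies in $\Orb(A)$ and has constant trace. Its derivative at $0$ is $[\Theta,A]$, and its second derivative has norm at most $4|\Theta|^2|\dev A|$. Apply Taylor's formula with $t=1/\lambda$.
\end{proof}

\subsection{Generalized convexity}
We abbreviate
\[
g(A):=SQf(A)=\inf\Bigl\{\int_Qf(A+\E\psi)\dif y:\ \psi\in\WW^{1,\infty}_0(Q;\R^d)\Bigr\}.
\]
By Jensen's inequality, $C^{-1}G\leq g\leq f\leq C(1+G)$. The function $g$ is symmetric-quasiconvex. Hence it is continuous, it is convex along all lines with direction in $\Lambda$, and
\begin{equation}\label{eq:sqc}
g(A)\leq\int_Qg(A+\E\psi)\dif y
\end{equation}
for all smooth $Q$-periodic $\psi$; apply~\cite[Chapters 5 and 6]{Dac} to $f$ composed with symmetrization. In particular $g^\infty$ is defined on $\Lambda$, where it is comparable to $G^\infty$.

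If $G(X)$ is locally integrable, then $g(X*\eta_\eps)\leq C(1+G(X)*\eta_\eps)$, so Vitali's convergence theorem gives
\begin{equation}\label{eq:moll}
g(X*\eta_\eps)\to g(X)\quad\text{in }\LL^1_{\mathrm{loc}}.
\end{equation}
Consequently, \eqref{eq:sqc} holds for all $Q$-periodic $\psi\in\LD_{\mathrm{loc}}(\R^d)$.

For linear growth, the inequality in the next lemma goes back to~\cite{KK}.

\begin{lemma}\label{lem:H}
There is a sublinear, lower semicontinuous function $H\colon\Sym\to[0,\infty]$ with $H=g^\infty$ on $\Lambda$ and
\begin{equation}\label{eq:H}
g(A+B)\leq g(A)+H(B)\qquad\text{for all }A,B\in\Sym.
\end{equation}
Moreover, if $P_k\to P$ in $\Lambda$ and $\alpha_k\to\infty$, then
\begin{equation}\label{eq:Hlsc}
\liminf_{k\to\infty}\alpha_k^{-1}g(\alpha_kP_k)\geq H(P).
\end{equation}
\end{lemma}
\begin{proof}
Let $H(B)$ be the supremum of $t^{-1}(g(A+tB)-g(A))$ over all $A$ and all $t>0$. This function is non-negative, sublinear and lower semicontinuous, and it satisfies~\eqref{eq:H}. For $P\in\Lambda$, convexity in the direction $P$ gives $H(P)=\sup_Ah(A)$, where $h(A):=\lim_{t\to\infty}g(A+tP)/t$. If $h(0)=g^\infty(P)$ is infinite, then so is $H(P)$. Otherwise $0\leq h\leq CG^\infty(P)<\infty$. Being bounded and convex along $\Lambda$, the function $h$ is then constant, and so $H(P)=g^\infty(P)$.

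Finally, $\alpha_k^{-1}(g(\alpha_kP_k)-g(0))\geq t^{-1}(g(tP_k)-g(0))$ for $0<t\leq\alpha_k$. Letting $k\to\infty$ and then $t\to\infty$ proves~\eqref{eq:Hlsc}.
\end{proof}

Condition (4) enters only through the following alternative.

\begin{lemma}\label{lem:alt}
Assume (4), suppose that $K\cap\Lambda\neq\{0\}$, and let $|a|=1$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $H$ is bounded in a neighbourhood of $N$, where $N=a\otimes a$ or $N=-a\otimes a$;
\item[(b)] $K=\SD$, and $H(D)\leq C|D|$ for all $D\in\SD$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K'\subset K$ be the convex cone generated by $K\cap\Lambda$. It is isotropic, and $H$ is finite on it. For (a) it is thus enough that $N$ is an interior point of $K'$. Put $E_i:=e_i\otimes e_i$. By (4) there are $\lambda,\mu>0$ such that $\lambda E_i-\mu E_j\in K'$ whenever $i\neq j$.

Let $\lambda>\mu$. Then $K'$ contains
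\[
\lambda(\lambda E_i-\mu E_j)+\mu(\lambda E_j-\mu E_i)=(\lambda^2-\mu^2)E_i
\quad\text{and}\quad
\frac12E_1-\frac{\mu}{2\lambda(d-1)}\sum_{j\geq2}E_j.
\]
Hence it contains all diagonal matrices close to $E_1$, and by isotropy a neighbourhood of $a\otimes a$. If $\lambda<\mu$, the same argument applies to $-K'$.

If $\lambda=\mu$, then $\SD\subset K'$. Either $K=\SD$, which gives (b), or $K$ contains one of the matrices $N=\pm a\otimes a$. In the latter case $K'$ contains the half-space $\SD+[0,\infty)N$.
\end{proof}

\subsection{Fourier multipliers}\label{sub:mult}
A \emph{symbol of degree $-t$}, $t\geq0$, is a smooth function $m$ on $\R^d\setminus\{0\}$, with values in complex matrices, that is positively homogeneous of degree $-t$ and satisfies $m(-\xi)=\overline{m(\xi)}$. Let $\check m$ be its inverse Fourier transform, where for $t\geq d$ we first multiply $m$ by a smooth radial function that vanishes near $0$ and equals $1$ near infinity. Then $\check m$ is real, and smooth away from the origin.

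Given $\zeta\in\CC_c^\infty(B(0,1);[0,1])$ with $\zeta=1$ near $0$, we set $k_m:=\zeta\check m$ and $m(D)u:=k_m*u$. The standard kernel estimates~\cite[Section VI.4]{Stein} give
\begin{equation}\label{eq:kernel}
|k_m(y)|\leq C\zeta(y)|y|^{t'-d}\quad\text{if }0<t'\leq t,\ t'<d,\qquad\quad k_m\in\LL^\infty\quad\text{if }t>d.
\end{equation}
By the product rule,
\begin{equation}\label{eq:calculus}
\partial_jk_m-k_{i\xi_jm}\text{ is smooth and supported in }\supp\zeta.
\end{equation}
Conversely, if $0<t<d$, the Fourier transform of a real function that is homogeneous of degree $t-d$ and smooth away from the origin is a symbol of degree $-t$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first prove the cut-off estimate, Proposition~\ref{prop:glue}. In Proposition~\ref{prop:upper} we use it to patch together mollifications of $u$, which gives $\F_*\leq\Fbar$. In Proposition~\ref{prop:lower} we use it to turn blow-up sequences into test fields for~\eqref{eq:sqc}, at both regular and singular points. Theorem~\ref{thm:main} is the combination of these two estimates.

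\begin{proposition}[Cut-off estimate]\label{prop:glue}
Let $U\subset\R^d$ be bounded and open, and let $\varphi\in\CC^\infty(U)$ with $\supp\nabla\varphi\Subset U$. For every $\delta>0$ there is a constant $C_\delta$ with the following property. For all $u,v\in\LD(U)$ there are $w\in\LD(U)$, $X\in\LL^1(U;\Sym)$ and $Z\in\LL^\infty(U;\Sym)$, all compactly supported in $U$, such that
\begin{gather}
\nabla\varphi\odot(u-v)+\E w=X+Z,\label{eq:glue1}\\
\|w\|_{\LL^1}+\|Z\|_{\LL^\infty}\leq\delta\bigl(\|u\|_{\LD(U)}+\|v\|_{\LD(U)}\bigr)+C_\delta\|u-v\|_{\LL^1(U)},\label{eq:glue2}
\end{gather}
and, for every isotropic convex function $G\geq0$ with $G(0)=0$,
\begin{equation}\label{eq:glue3}
\int_UG(X)\dif x\leq\delta\int_UG(\E u)+G(\E v)\dif x.
\end{equation}
If $u$ and $v$ are smooth, then so is $w$.
\end{proposition}

For the proof we fix $\chi_0,\chi_1\in\CC_c^\infty(U;[0,1])$ with $\chi_0=1$ on $\supp\nabla\varphi$ and $\chi_1=1$ on $\supp\chi_0$. We put $F:=\supp\chi_1$ and take $\zeta$ in Subsection~\ref{sub:mult} with support in a ball around $0$ of radius less than $\dist(F,\partial U)$. Then $m(D)u$ is defined near $F$ for $u\in\LL^1(U;\R^d)$.

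A \emph{corrector} is a finite sum of operators $u\mapsto\chi\,b(D)u$ on vector fields, where $\chi$ is smooth and supported in $F$, and $b$ is a symbol of negative degree. Correctors are bounded on $\LL^1(U;\R^d)$ and preserve smoothness. For two expressions depending linearly on $u\in\LD(U)$, the sign $\equiv$ means that their difference is bounded in $\LL^\infty$ by $C\|u\|_{\LL^1(U)}$. By~\eqref{eq:calculus}, compositions of $m(D)$ with derivatives can be computed on symbols, up to $\equiv$.

The first lemma converts lower order errors into trace-free errors that depend only on $\dev\E u$.

\begin{lemma}\label{lem:convert}
Let $\chi$ be smooth and supported in $F$, and let $m(\xi)\colon\mathbb C^d\to\mathbb C^{d\times d}_{\mathrm{sym}}$ be a symbol of degree $-t<0$. Then there are a corrector $B$ and finitely many symbols $m_\beta$ of degree $-t-1-|\beta|$, whose kernels take values in the endomorphisms of $\SD$, such that
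\[
\chi\,m(D)u\equiv\E Bu+\sum_\beta\partial^\beta\chi\;m_\beta(D)\dev\E u.
\]
\end{lemma}
\begin{proof}
Define a symbol of degree $-t-1$ by $b(\xi)z:=-i|\xi|^{-2}\tr(m(\xi)z)\,\xi$. Then $m(\xi)z-i\xi\odot b(\xi)z$ is trace-free. Since
\[
|\dev(\xi\odot z)|^2=\tfrac12|\xi|^2|z|^2+\bigl(\tfrac12-\tfrac1d\bigr)|\xi\cdot z|^2,
\]
the map $T(\xi)z:=\dev(i\xi\odot z)$ is injective, and its left inverse $(T^*T)^{-1}T^*$ is a symbol of degree $-1$. Hence
\[
m(\xi)z=i\xi\odot b(\xi)z+m_0(\xi)\dev(i\xi\odot z),
\]
where $m_0$ has degree $-t-1$ and maps trace-free matrices to trace-free matrices. It follows that
\[
\chi\,m(D)u\equiv\E\bigl(\chi\,b(D)u\bigr)+\chi\,m_0(D)\dev\E u-\sum_j\partial_j\chi\;e_j\odot b(D)u.
\]
The terms in the last sum have the same form as the left-hand side, with $t+1$ in place of $t$. We repeat the argument until $t>d$. The remaining terms are then $\equiv0$ by~\eqref{eq:kernel}.
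\end{proof}

The second lemma provides a convolution operator that preserves symmetrized gradients, although its kernel contains a positive multiple of $\Pi$. By Lemma~\ref{lem:orbit}(i), this term can absorb trace-free errors. Let $R_y:=\id-2|y|^{-2}y\otimes y$ be the reflection in $y^\perp$.

\begin{lemma}\label{lem:reflect}
Let $1<s<2$ and
\[
J(y)A:=|y|^{s-d}\bigl(R_yAR_y+c_s\Pi A\bigr),\qquad c_s:=\frac{4d(s-1)}{(d-s)(d+2-s)}>0.
\]
Then there is a symbol $b$ of degree $-s$ with $\hat J(\xi)(\xi\odot z)=\xi\odot b(\xi)z$ for all $\xi\neq0$ and all $z$.
\end{lemma}
\begin{proof}
A symmetric matrix $S$ whose quadratic form vanishes on $\xi^\perp$ equals $\xi\odot z'$ with $z'=2|\xi|^{-2}S\xi-|\xi|^{-4}(S\xi\cdot\xi)\xi$. Since $J$ is homogeneous and $\mathrm O(d)$-equivariant, it suffices to show that the $(2,2)$ entry of $\hat J(e_1)(e_1\odot z)$ is zero.

Put $n:=y/|y|$, and for a polynomial $h$ let $I[h]$ be the Fourier transform of $h(n)|y|^{s-d}$ at $\xi=e_1$. We have
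\[
\bigl(R_y(e_1\odot z)R_y\bigr)_{22}=-2n_1n_2\bigl(z_2-2n_2\,n\cdot z\bigr),
\]
and $I[h]=0$ if $h$ is odd in some $n_j$ with $j\geq2$. The entry in question is therefore
\[
z_1\Bigl(4I[n_1^2n_2^2]+\frac{c_s}{d}I[1]\Bigr).
\]
For $j\geq2$ the Fourier transforms of $\partial_j(y_j|y|^{s-d})$ and of $\partial_2(y_1^2y_2|y|^{s-d-2})$ vanish at $e_1$. This means that
\[
I[1]=(d-s)I[n_j^2]\quad(j\geq2),\qquad I[n_1^2]=(d+2-s)I[n_1^2n_2^2].
\]
As $\sum_jn_j^2=1$, the first identity gives $I[n_1^2]=-\frac{s-1}{d-s}I[1]$. The second then gives $4I[n_1^2n_2^2]=-\frac{c_s}dI[1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
In the integrals of Steps 1 and 2, $A$ stands for $\E u(x-y)$. The kernels $M$ and $M'$ take values in the endomorphisms of $\SD$.

\textit{Step 1. The leading part of the error is a commutator.} Consider the symbols of degree $-1$
\[
\Theta_j(\xi):=\frac{e_j\otimes\xi-\xi\otimes e_j}{i|\xi|^2},\qquad b_j(\xi):=\frac{\xi_j}{i|\xi|^2}\id-\Theta_j(\xi).
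\]
For skew-symmetric $\Theta$ we have $[\Theta,p\odot z]=\Theta p\odot z+p\odot\Theta z$. Since $\Theta_j(\xi)$ maps $i\xi$ to $e_j-|\xi|^{-2}\xi_j\xi$, we obtain
\[
e_j\odot z=[\Theta_j(\xi),i\xi\odot z]+i\xi\odot b_j(\xi)z.
\]
With the skew-symmetric kernel $\Theta(x,y):=\sum_j\partial_j\varphi(x)k_{\Theta_j}(y)$ this yields
\[
\nabla\varphi\odot u\equiv\int[\Theta,A]\dif y+\sum_j\E\bigl(\partial_j\varphi\,b_j(D)u\bigr)-\sum_j\nabla\partial_j\varphi\odot b_j(D)u.
\]
We apply Lemma~\ref{lem:convert} with $t=1$ to the last sum. This gives a corrector $W$ and a kernel $M$ such that
\begin{equation}\label{eq:W}
\nabla\varphi\odot u+\E Wu\equiv\int[\Theta,A]+M\dev A\dif y.
\end{equation}
Both kernels vanish for $x\notin\supp\nabla\varphi$, and by~\eqref{eq:kernel},
\begin{equation}\label{eq:Wbounds}
|\Theta(x,y)|\leq C|y|^{1-d},\qquad|M(x,y)|\leq C|y|^{3/2-d}.
\end{equation}
They are smooth for $y\neq0$. An integration by parts thus shows that~\eqref{eq:W} remains true if they are multiplied by a smooth cut-off function of $y$ that equals $1$ near $0$. Given any $r>0$, we may therefore assume that $\Theta$ and $M$ vanish for $|y|\geq r$. Only the constant hidden in $\equiv$ depends on $r$.

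\textit{Step 2. A positive kernel.} Fix $s:=5/4$ and put
\[
\lambda(x,y):=\chi_0(x)\zeta(y)|y|^{1/2-d},\qquad\kappa(x,y):=\chi_1(x)^d\zeta(y)|y|^{s-d}.
\]
We claim that there are a corrector $V$, a kernel $M'$ with $|M'|\leq\frac12d^{-2}c_s\kappa$, and a bounded linear operator $S\colon\LD(U)\to\LL^\infty$ such that
\begin{equation}\label{eq:V}
\E Vu=\int\lambda A+\kappa\bigl(R_yAR_y+c_s\Pi A\bigr)+M'\dev A\dif y+Su.
\end{equation}
Let $b_0$ be the Fourier transform of $|y|^{1/2-d}$, and let $b$ be as in Lemma~\ref{lem:reflect}. Then
\begin{multline*}
\E\bigl(\chi_0\,b_0(D)u+\chi_1^d\,b(D)u\bigr)\equiv\int\lambda A+\kappa\bigl(R_yAR_y+c_s\Pi A\bigr)\dif y\\
+\nabla\chi_0\odot b_0(D)u+\nabla(\chi_1^d)\odot b(D)u.
\end{multline*}
We apply Lemma~\ref{lem:convert} to the last two terms, with $t=\frac12$ and $t=s$, and move the resulting correctors to the left-hand side. This defines $V$. There remains a finite sum of kernels that act on $\dev A$ and take values in $\SD$. By~\eqref{eq:kernel}, and because $s$ is not an integer, each of them is either bounded, or dominated by
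\[
C\,1_{\supp\chi_0}(x)\,\zeta(y)|y|^{3/2-d},\qquad\text{or by}\qquad C\chi_1(x)^{d-l}\zeta(y)|y|^{s+l-d}\quad\text{with }1\leq l<d-s.
\]
Let $0<\eps<1$. On the set $\{|y|\leq\eps\chi_1(x)\}$ these two expressions are at most $C\eps^{1/4}\kappa$, and on its complement they are bounded. We let $M'$ be the sum of the kernels of these two types, restricted to this set, and fix $\eps$ small enough. All other terms are included in $S$. This proves~\eqref{eq:V}.

\textit{Step 3. Conclusion.} Define $w:=W(u-v)+\delta V(u+v)$. By~\eqref{eq:W} and~\eqref{eq:V}, the identity~\eqref{eq:glue1} holds with
\begin{gather*}
X(x):=\int L_+(x,y)\E u(x-y)+L_-(x,y)\E v(x-y)\dif y,\\
L_\pm A:=\bigl(\delta\lambda A\pm[\Theta,A]\bigr)+\delta\kappa R_yAR_y+\delta c_s\kappa\,\Pi A+(\delta M'\pm M)\dev A,
\end{gather*}
and with a remainder $Z$ such that
\[
\|w\|_{\LL^1}+\|Z\|_{\LL^\infty}\leq C\delta\|u+v\|_{\LD(U)}+C_r\|u-v\|_{\LL^1(U)}.
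\]
All these functions vanish outside $F$.

Let $r$ be so small that $\zeta=1$ on $B(0,r)$. Wherever $\Theta$ or $M$ is non-zero, we have $|y|<r$, $\lambda=|y|^{1/2-d}$ and $\kappa=|y|^{5/4-d}$. At such points~\eqref{eq:Wbounds} gives
\[
\frac{2|\Theta|^2}{\delta\lambda}+|M|\leq\frac C\delta|y|^{3/2-d}\leq\frac{Cr^{1/4}}{\delta}\kappa\leq\frac12d^{-2}\delta c_s\kappa
\]
if $\delta\leq1$ and $r=r(\delta)$ is small enough. By Lemma~\ref{lem:orbit}(ii), for all $x$ and all $y\neq0$ there is thus $D\in\SD$ such that
\[
L_\pm A\in\delta(\lambda+\kappa)\Orb(A)+\delta c_s\kappa\,\Pi A+D,\qquad|D|\leq d^{-2}\delta c_s\kappa|\dev A|.
\]
Lemma~\ref{lem:orbit}(i) now yields
\[
L_\pm A\in\delta\bigl(\lambda+(1+c_s)\kappa\bigr)\Orb(A).
\]
The weight is at most $\delta k(y)$, where $k:=(2+c_s)\zeta|y|^{1/2-d}$ is integrable. In particular $X\in\LL^1$ and $w\in\LD(U)$. If $2\delta\|k\|_{\LL^1}\leq1$, then Jensen's inequality and $G(0)=0$ give
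\[
G(X(x))\leq\delta\int k(y)\bigl(G(\E u)+G(\E v)\bigr)(x-y)\dif y,\qquad x\in F.
\]
We integrate over $F$. Since $C$ and $k$ do not depend on $\delta$, carrying out the construction with a sufficiently small parameter in place of $\delta$ gives~\eqref{eq:glue2} and~\eqref{eq:glue3}.
\end{proof}

\begin{proposition}[Upper estimate]\label{prop:upper}
Under (1)--(3), $\F_*[u,\Omega]\leq\Fbar[u,\Omega]$ for all $u\in\BD(\Omega)$.
\end{proposition}
\begin{proof}
We may assume that $\Fbar[u,\Omega]<\infty$. Let $P$ be the polar of $E^su$. By Theorem~\ref{thm:DR} we have $H(P)=g^\infty(P)$, and
\[
\gamma:=(1+G(\E u))\Leb+G^\infty(P)|E^su|
\]
is a finite measure. For $u_\eps:=u*\eta_\eps$, Jensen's inequality and~\eqref{eq:H} give
\[
1+G(\E u_\eps)\leq\gamma*\eta_\eps,\qquad g(\E u_\eps)\leq g\bigl((\E u)*\eta_\eps\bigr)+\bigl(H(P)|E^su|\bigr)*\eta_\eps.
\]
Together with~\eqref{eq:moll} this shows that $\limsup_{\eps\downarrow0}\int_\omega g(\E u_\eps)\dif x\leq\Fbar[u,\Omega]$ for every $\omega\Subset\Omega$.

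\textit{Step 1.} Fix $\tau\in(0,1)$. Exhaust $\Omega$ by open sets $\Omega_0\Subset\Omega_1\Subset\cdots$ with Lebesgue-negligible boundaries and $\gamma(\Omega\setminus\Omega_0)\leq\tau$. For $i\geq1$ let $U_i:=\Omega_{i+1}\setminus\overline{\Omega_i}$, and let $\varphi_i\in\CC_c^\infty(\Omega_{i+1};[0,1])$ equal $1$ near $\overline{\Omega_i}$. Put $\delta_i:=2^{-i-2}\tau/(1+\|u\|_{\BD})$, and let $C_i$ be the constant of Proposition~\ref{prop:glue} for $U_i$, $\varphi_i$ and $\delta_i$.

Choose $u_i:=u_{\eps_i}$, defined on $\Omega_{i+2}$, with $\eps_i$ so small that
\[
\int_{\Omega_1}g(\E u_1)\dif x\leq\Fbar[u,\Omega]+\tau,\qquad\|u_1-u\|_{\LL^1(\Omega_1)}\leq\tau,
\]
and, for all $i\geq1$ and $j\in\{i,i+1\}$,
\[
(1+C_i)\|u_j-u\|_{\LL^1(U_i)}\leq2^{-i-2}\tau,\qquad\int_{U_i}1+G(\E u_j)\dif x\leq\gamma(\Omega_{i+2}\setminus\Omega_{i-1}).
\]
Proposition~\ref{prop:glue}, applied to $u_i$ and $u_{i+1}$ in $U_i$, provides $w_i,X_i,Z_i$ with $\|w_i\|_{\LL^1}+\|Z_i\|_{\LL^\infty}\leq2^{-i}\tau$. Define
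\[
v:=u_1\ \text{ on }\Omega_1,\qquad v:=\varphi_iu_i+(1-\varphi_i)u_{i+1}+w_i\ \text{ on }\Omega_{i+1}\setminus\Omega_i.
\]
Then $v$ is smooth in $\Omega$ and $\|v-u\|_{\LL^1}\leq C\tau$. On $U_i$ we have
\[
\E v=\varphi_i\E u_i+(1-\varphi_i)\E u_{i+1}+X_i+Z_i,
\]
so $\int_{U_i}g(\E v)\dif x\leq C\gamma(\Omega_{i+2}\setminus\Omega_{i-1})$ by~\eqref{eq:normal} and~\eqref{eq:glue3}. Summing over $i$ gives
\[
\int_\Omega g(\E v)\dif x\leq\Fbar[u,\Omega]+C\tau.
\]
In particular $v\in\LD(\Omega)$, and $f(\E v)$ is integrable.

\textit{Step 2.} For each $x\in\Omega$ choose $\psi_x\in\WW_0^{1,\infty}(Q;\R^d)$ with $\int_Qf(\E v(x)+\E\psi_x)\dif y<g(\E v(x))+\tau$. By continuity, for all small $r$ the function $\psi_{x,r}:=r\psi_x((\cdot-x)/r)$ satisfies $|\psi_{x,r}|\leq\tau$ and
\[
\int_{x+rQ}f(\E v+\E\psi_{x,r})\dif y\leq\int_{x+rQ}g(\E v)+\tau\dif y.
\]
By Vitali's covering theorem there are finitely many disjoint cubes of this kind such that the integral of $f(\E v)$ over the rest of $\Omega$ is at most $\tau$. Adding the corresponding $\psi_{x,r}$ to $v$, we obtain $v_\tau\in\LD(\Omega)$ with $\|v_\tau-u\|_{\LL^1}\leq C\tau$ and $\F[v_\tau,\Omega]\leq\Fbar[u,\Omega]+C\tau$. By coercivity, $v_\tau$ converges weakly* to $u$ as $\tau\downarrow0$.
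\end{proof}

For the lower bound we use the blow-up method of Fonseca and M\"uller~\cite{FM}, with radii chosen as in~\cite{AD,KR}.

\begin{proposition}[Lower estimate]\label{prop:lower}
Let $u\in\BD(\Omega)$. Under (1)--(3), $\F_*[u,\Omega]\geq\int_\Omega g(\E u)\dif x$. If (4) holds as well, then $\F_*[u,\Omega]\geq\Fbar[u,\Omega]$.
\end{proposition}
\begin{proof}
Let $(u_h)\subset\LD(\Omega)$ converge to $u$ in $\LL^1$. We may assume that $\F[u_h,\Omega]$ has a finite limit and that $g(\E u_h)\Leb$ converges weakly* to a measure $\mu$ on $\Omega$. Then $\mu(\Omega)\leq\lim_h\F[u_h,\Omega]$.

Let $\nu$ be either $\Leb$ (the regular case) or $|E^su|$ (the singular case), and write $Q_r:=x_0+rQ$. By the differentiation theorem for measures~\cite{AFP}, at $\nu$-almost every $x_0\in\Omega$ we have
\begin{equation}\label{eq:point}
\frac{\mu(Q_r)}{\nu(Q_r)}\to\theta:=\frac{\mathrm d\mu}{\mathrm d\nu}(x_0)<\infty,\qquad\frac{|Eu-P\nu|(Q_r)}{\nu(Q_r)}\to0\qquad\text{as }r\downarrow0.
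\end{equation}
In the regular case $P=\E u(x_0)$. In the singular case $P$ is the polar of $E^su$ at $x_0$, and we may also assume that $P\in\Lambda$, $|P|=1$ and $r^{-d}\nu(Q_r)\to\infty$. Fix such a point. It suffices to prove that $\theta\geq g(P)$ in the regular case and that $\theta\geq H(P)$ in the singular case. Below, $C$ may depend on $x_0$, but not on $t$, $\delta$ or $k$, and $o(1)$ refers to $k\to\infty$.

\textit{Blow-up.} Fix $t\in(0,1)$. There are radii $r_k\downarrow0$ with $\nu(Q_{tr_k})\geq t^d\nu(Q_{r_k})$. This is clear in the regular case. In the singular case, $r^{-d}\nu(Q_r)$ would otherwise decrease along a sequence $r=t^nr_0$. Put $\alpha_k:=r_k^{-d}\nu(Q_{r_k})$, so that $\alpha_k=1$ or $\alpha_k\to\infty$, respectively.

By~\eqref{eq:point} there are infinitesimal rigid motions $\ell_k$ such that the functions
\[
\alpha_k^{-1}\bigl(r_k^{-1}u(x_0+r_k\,\cdot\,)-\ell_k\bigr)
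\]
have norm at most $C$ in $\BD(Q)$. Along a subsequence they converge in $\LL^1$ to some $v_0$, and the probability measures $\nu(x_0+r_k\,\cdot\,)/\nu(Q_{r_k})$ converge weakly* in $Q$ to some $\nu_0$. Then
\[
Ev_0=P\nu_0,\qquad t^d\leq\nu_0(t\overline Q)\leq\nu_0(Q)\leq1.
\]
Let $Q':=\frac{1+t}2Q$ and $U:=Q'\setminus t\overline Q$, and set $v_k:=r_k^{-1}u_{h_k}(x_0+r_k\,\cdot\,)-\ell_k$. The sets $\overline{Q'}\subset Q$ and $\overline U\subset Q\setminus tQ$ are compact. Hence, if $h_k$ is large enough, $v_k/\alpha_k\to v_0$ in $\LL^1(Q;\R^d)$ and
\begin{equation}\label{eq:vk}
\int_{Q'}g(\E v_k)\dif y\leq(\theta+o(1))\alpha_k,\qquad\int_Ug(\E v_k)\dif y\leq\bigl((1-t^d)\theta+o(1)\bigr)\alpha_k.
\end{equation}
Fix $\varphi\in\CC_c^\infty(Q';[0,1])$ with $\varphi=1$ near $t\overline Q$.

In the singular case we have $P\in K$. Indeed, $B_k:=\alpha_k^{-1}\int_Q\varphi\,\E v_k\dif y$ converges to a positive multiple $B$ of $P$, and $G(\alpha_kB_k)\leq C\alpha_k$ by Jensen's inequality. Thus $G(lB_k)\leq Cl$ for $0\leq l\leq\alpha_k$, and so $G^\infty(B)\leq C$.

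\textit{Test fields.} Fix $\delta\in(0,1)$, and let $C_\delta$ be given by Proposition~\ref{prop:glue} for $U$ and $\varphi$. On $Q'$ let $\tilde v:=v_0*\eta_\eps$, so that $\E\tilde v=(\nu_0*\eta_\eps)P$, and put $\rho:=\varphi\,(\nu_0*\eta_\eps)$. We take $\eps$ so small that
\[
C_\delta\|\tilde v-v_0\|_{\LL^1(U)}\leq\delta,\qquad t^d\leq\bar\rho:=\int_Q\rho\dif y\leq1.
\]
In both cases $\int_UG(\alpha_k\E\tilde v)\dif y\leq C\alpha_k$; in the singular case this follows from $G\leq G^\infty$ and $P\in K$. Let $w_k,X_k,Z_k$ be given by Proposition~\ref{prop:glue} for the pair $v_k$, $\alpha_k\tilde v$, and extend them by zero. The field
\[
\psi_k:=\varphi(v_k-\alpha_k\tilde v)+w_k
\]
is compactly supported in $Q$, hence admissible in~\eqref{eq:sqc}, and
\begin{equation}\label{eq:psik}
\E\psi_k=Y_k-\alpha_k\rho P+Z_k,\qquad Y_k:=\varphi\,\E v_k+X_k.
\end{equation}
On $tQ$ we have $Y_k=\E v_k$ and $Z_k=0$. By~\eqref{eq:normal}, \eqref{eq:glue2}, \eqref{eq:glue3} and~\eqref{eq:vk}, for large $k$,
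\begin{equation}\label{eq:errors}
\|Z_k\|_{\LL^\infty}\leq C\delta\alpha_k,\qquad\int_{Q\setminus tQ}G(Y_k)\dif y\leq C(1-t^d+\delta)\alpha_k.
\end{equation}
Therefore
\begin{equation}\label{eq:Yk}
\limsup_{k\to\infty}\frac1{\alpha_k}\int_Qg(Y_k)\dif y\leq\theta+C(1-t^d+\delta).
\end{equation}

\textit{Regular points.} Here $\alpha_k=1$ and $\rho=\varphi$. The field $P+\E\psi_k=Y_k+(1-\varphi)P+Z_k$ equals $\E v_k$ on $tQ$. From~\eqref{eq:sqc}, \eqref{eq:normal}, \eqref{eq:vk} and~\eqref{eq:errors} we get
\[
g(P)\leq\int_{tQ}g(\E v_k)\dif y+C\int_{Q\setminus tQ}1+G(Y_k)\dif y\leq\theta+C(1-t^d+\delta)+o(1).
\]
Letting $k\to\infty$, $\delta\downarrow0$ and $t\uparrow1$ gives $\theta\geq g(P)$.

\textit{Singular points.} Assume (4). Write $P=a\odot b$ with $|a|=1$, and put $\tau:=1+\max\rho$, which does not depend on $k$. Since $P\in K\cap\Lambda$, we have $H(P)<\infty$, and Lemma~\ref{lem:alt} applies.

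In case (a), let $P_\delta:=P+\sqrt\delta N=a\odot(b\pm\sqrt\delta a)$. This matrix lies in $\Lambda$, and $H(P_\delta)<\infty$. By~\eqref{eq:psik},
\[
\alpha_k\tau P_\delta+\E\psi_k=Y_k+\alpha_k(\tau-1-\rho)P_\delta+\alpha_kP+\bigl[\alpha_k\sqrt\delta(1+\rho)N+Z_k\bigr].
\]
By~\eqref{eq:errors}, the bracket is $\alpha_k\sqrt\delta(1+\rho)$ times a matrix at distance at most $C\sqrt\delta$ from $N$. For small $\delta$, the value of $H$ on it is therefore at most $C\alpha_k\sqrt\delta(1+\rho)$. Now~\eqref{eq:sqc} and~\eqref{eq:H} give
\[
g(\alpha_k\tau P_\delta)\leq\int_Qg(Y_k)\dif y+\alpha_k\bigl((\tau-1-\bar\rho)H(P_\delta)+H(P)+C\sqrt\delta\bigr).
\]
We divide by $\alpha_k$ and let $k\to\infty$. The left-hand side tends to $\tau H(P_\delta)$, so the terms containing $\tau$ cancel. With~\eqref{eq:Yk} and $\bar\rho\geq t^d$ we find
\[
(1+t^d)H(P_\delta)-H(P)\leq\theta+C(1-t^d+\sqrt\delta).
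\]
Since $H$ is lower semicontinuous, letting $\delta\downarrow0$ and then $t\uparrow1$ yields $\theta\geq H(P)$.

In case (b), we first remove the trace of $Z_k$. Let $c_k:=\int_Q\tr Z_k\dif y$, and let $\phi_k$ be a $Q$-periodic solution of $\Delta\phi_k=\tr Z_k-c_k$. Then $|c_k|+\|\nabla^2\phi_k\|_{\LL^2(Q)}\leq C\delta\alpha_k$. The field
\[
D_k:=Z_k-\nabla^2\phi_k-c_k\,a\otimes a
\]
is trace-free, so $\int_QH(D_k)\dif y\leq C\delta\alpha_k$. The matrix $A_k:=\alpha_k\tau P-c_k\,a\otimes a$ lies in $\Lambda$, and
\[
A_k+\E(\psi_k-\nabla\phi_k)=Y_k+\alpha_k(\tau-\rho)P+D_k.
\]
Along a subsequence $c_k/\alpha_k$ converges to some $c$. From~\eqref{eq:sqc}, \eqref{eq:H}, \eqref{eq:Hlsc} and~\eqref{eq:Yk} we obtain
\[
H(\tau P-c\,a\otimes a)\leq\theta+(\tau-\bar\rho)H(P)+C(1-t^d+\delta).
\]
In particular $\tau P-c\,a\otimes a\in K=\SD$. As $P\in\SD$, this forces $c=0$. Hence $t^dH(P)\leq\theta+C(1-t^d+\delta)$, and again $\theta\geq H(P)$.
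\end{proof}

\section{Failure for non-isotropic growth}

We now prove Theorem~\ref{thm:counter}. We use a staircase laminate, in the spirit of~\cite{Faraco,CFM}, along which a $2\times2$ minor of the strain concentrates on the singular set of the limit.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\textit{Step 1. The integrand.} Let $p:=q/(q-1)\in(1,2)$. Denote by $A'$ the upper left $2\times2$ block of $A$, and by $\lambda_+(A')$ the positive part of its largest eigenvalue. Set
\[
G(A):=|A|+|A'|^p+\lambda_+(A')^q,\qquad f(A):=\max\bigl\{G(A),\,2A_{33}-\det A'\bigr\}.
\]
The function $G$ is convex and satisfies (2). It satisfies (4) because $e_1\odot e_3\in K$. Since
\[
-\det A'\leq|A'|\lambda_+(A')\leq|A'|^p+\lambda_+(A')^q,
\]
we have $G\leq f\leq2G$. Moreover,
\[
-\det(\E\psi)'=-\det(\nabla\psi)'+\tfrac14(\partial_1\psi_2-\partial_2\psi_1)^2,
\]
and the first term on the right is a null Lagrangian. Thus the quadratic form $-\det A'$ is symmetric-quasiconvex, and so is $f$. Note that $f^\infty(e_3\otimes e_3)=2$.

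\textit{Step 2. The laminate.} For $n\geq0$ let
\[
A_n:=\diag\bigl(-2^{\lceil n/2\rceil},-2^{\lfloor n/2\rfloor},2^n,0,\dots,0\bigr),\qquad B_n:=2A_n-A_{n+1}.
\]
The diagonal matrix $A_{n+1}-A_n$ has exactly two non-zero entries, of opposite sign, so it lies in $\Lambda$. The matrix $B_n$ equals $-2^{\lceil n/2\rceil}e_j\otimes e_j$ with $j\in\{1,2\}$. As $\det A_n'=2^n$ and $p<2$,
\begin{equation}\label{eq:stairs}
2^{-n}f(A_n)\to1,\qquad f(B_n)\leq C2^{np/2}.
\end{equation}

We recall the simple lamination construction, cf.~\cite[Lemma 3.11]{Dac}. Given $a,b\in\R^d$, a bounded open set $\omega$ and $\eps>0$, there are $\psi\in\WW_0^{1,\infty}(\omega;\R^d)$ and disjoint open sets $\omega_\pm\Subset\omega$ such that
\[
|\psi|\leq\eps,\quad|\nabla\psi|\leq|a||b|+1,\quad\E\psi=\pm a\odot b\text{ on }\omega_\pm,\quad\frac{1-\eps}2|\omega|\leq|\omega_\pm|\leq\frac12|\omega|.
\]
Start with $u_0(x):=A_0x$ and $\Omega_0:=\Omega$. If $\E u_n=A_n$ on $\Omega_n$, apply the construction with $\omega=\Omega_n$, $a\odot b=A_{n+1}-A_n$ and $\eps=\eps_n\leq2^{-n-2}$, and put $u_{n+1}:=u_n+\psi$ and $\Omega_{n+1}:=\omega_+$. Then $\E u_{n+1}$ equals $A_{n+1}$ on $\Omega_{n+1}$ and $B_n$ on $\omega_-$. By~\eqref{eq:stairs}, for small enough $\eps_n$,
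\begin{equation}\label{eq:summable}
\int_{\Omega_n\setminus\Omega_{n+1}}f(\E u_{n+1})\dif x\leq C2^{-n(1-p/2)}.
\end{equation}
The numbers $2^n|\Omega_n|$ decrease to a limit $\theta>0$, and $u_n$ converges uniformly to some $u$.

\textit{Step 3. The energies.} Define $e:=\E u_{n+1}$ on $\Omega_n\setminus\Omega_{n+1}$. By~\eqref{eq:summable}, both $f(e)$ and $e$ are integrable, and
\[
\E u_n=1_{\Omega\setminus\Omega_n}e+1_{\Omega_n}A_n.
\]
Along a subsequence, the measures $2^n1_{\Omega_n}\Leb$ converge weakly* to a measure $\nu$ of mass $\theta$, carried by the compact Lebesgue-null set $\bigcap_n\overline{\Omega_n}\subset\Omega$. Since $2^{-n}A_n\to e_3\otimes e_3$, the sequence $(u_n)$ converges weakly* to $u$ in $\BD(\Omega)$, with $\E u=e$ and $E^su=(e_3\otimes e_3)\nu$. Using~\eqref{eq:stairs} once more, we conclude that
\[
\F_*[u,\Omega]\leq\lim_{n\to\infty}\F[u_n,\Omega]=\int_\Omega f(e)\dif x+\theta<\int_\Omega f(e)\dif x+2\theta=\Fbar[u,\Omega].\qedhere
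\]
\end{proof}

\end{document}
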